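\documentclass{article}
\usepackage{braket}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\begin{document}

\title{On the Number of No-Correlation Conditions That Entail Independence: Classical and Quantum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One vanishing covariance makes two binary random variables independent, but it does not make a pure state of two qubits separable. For variables taking $m$ and $n$ values, exactly $(m-1)(n-1)$ vanishing covariances are needed. We show that for pure quantum states with local dimensions $m$ and $n$, an explicit list of only $4(m+n)-9$ vanishing covariances entails separability. For $m=n=d$, we prove that at least $4d-O(\log d)$ are necessary. The optimal number is thus linear in $d$ for state vectors, while it is quadratic for probability distributions. For two qubits it is exactly three. For $K$ qubits, $4K-1$ no-correlation conditions suffice, whereas $K$ classical bits require $2^K-K-1$. We also find the optimal order of growth for mixed states of low rank.
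\end{abstract}

\section{Introduction}

The relation between no-correlation and independence is one of the simplest places where classical and quantum probability differ. Ohira \cite{ohira1} showed that two uncorrelated random variables taking two values are independent, while a Bell state can have uncorrelated local observables. He later extended this counter-example to every entangled state of two qubits \cite{ohira2}. This raises the question of how many no-correlation conditions do entail separability.

The closest work is that of T\u{a}n\u{a}sescu, Balan and Popescu \cite{tbp}. They found the minimal number of conditions for two classical variables. They also gave an algorithm for the Schmidt rank based on zero-correlation tests, and with it a sufficient number of tests for separability.\footnote{We rely on the published abstract of \cite{tbp}, which claims minimality only in the classical case. No result of that paper is used in our proofs.} Separability of a pure state can also be decided by tomography of the single particles \cite{yu}. That method uses different data, because a covariance in which one observable is the identity vanishes on every state.

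We first record the classical count, which grows like the \emph{product} of the numbers of values. We then show that for state vectors a number proportional to the \emph{sum} of the dimensions is enough. For two particles of equal dimension, we show that our list is optimal up to a factor $2+o(1)$. The comparison made in \cite{ohira1} is therefore reversed in larger systems: no-correlation constrains state vectors more strongly than it constrains probability distributions. We finally treat the case where one particle is always measured with the same projector, for which we find the sharp leading constant, and the case of mixed states of bounded rank.

Several tools come from state determination. Sampling the modulus of a polynomial on curves and reflecting in them is used in phase retrieval \cite{bh,jaming}. Topological lower bounds for tomography are due to Heinosaari, Mazzarella and Wolf \cite{hmw}. The anti-diagonal argument in Theorem 5 is adapted from \cite{chen,kech}. Those methods, applied directly to the joint system, use a number of observables proportional to its full dimension. Our saving comes from the factorized form of a product of expectation values.

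\section{Classical case}

Consider random variables $X_1,\dots,X_K$, with $K\ge2$, where $X_\nu$ takes values in $\{0,\dots,d_\nu-1\}$ and $d_\nu\ge 2$. Throughout the paper,
\begin{equation}
L=\sum_{\nu=1}^K(d_\nu-1).\nonumber
\end{equation}
A \emph{test} is a choice of real functions $A_1,\dots,A_K$. A distribution \emph{passes} the test if
\begin{equation}
E\Big[\prod_\nu A_\nu(X_\nu)\Big]=\prod_\nu E[A_\nu(X_\nu)].\nonumber
\end{equation}
For $K=2$ this says that a covariance is zero. Independent variables pass every test. We call a list of tests \emph{complete} if only independent variables pass all of them. The following count is our point of comparison. The case $K=2$ is due to \cite{tbp}, and that of two binary variables to \cite{ohira1}.

\head{Theorem 1}
The shortest complete list has $\prod_\nu d_\nu-L-1$ tests.

\head{Proof}
Let $e_{\nu,0}=1$, and for $j\ge1$ let $e_{\nu,j}$ be the indicator of $X_\nu=j$. The products $e_{1,j_1}\cdots e_{K,j_K}$ form a basis of the functions of $X_1,\dots,X_K$. A distribution and the product of its marginals always give the same expectation to the $L+1$ basis elements with at most one nonzero index $j_\nu$. The other basis elements therefore form a complete list.

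Conversely, the real arrays $\Delta$ whose one-variable marginals all vanish form a space of dimension $\prod_\nu d_\nu-L-1$. Given fewer tests than this, some such $\Delta\ne0$ is orthogonal to all the tested products $\prod_\nu A_\nu$. Add a small multiple of $\Delta$ to the uniform distribution. The result passes every test and is not independent. \hfill Q.E.D.
\medskip

Thus two variables with $m$ and $n$ values need $(m-1)(n-1)$ tests, and $K$ bits need $2^K-K-1$.

\section{Quantum case}

We now consider a normalized state vector $\ket{\psi}\in\mathbb{C}^{d_1}\otimes\cdots\otimes\mathbb{C}^{d_K}$, with one-particle reduced density matrices $\rho_\nu$. It is \emph{separable} if it is a product of $K$ one-particle vectors, and \emph{entangled} otherwise. A test is a choice of one observable $A_\nu$ for each particle, and $\ket\psi$ passes it if
\begin{equation}
\bra{\psi}A_1\otimes\cdots\otimes A_K\ket{\psi}=\prod_\nu\tr(\rho_\nu A_\nu).
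\label{test}
\end{equation}
Separable states pass every test. A list is complete if no entangled state vector passes all of its tests. Choosing later tests according to earlier verdicts gains nothing, since a single failure already proves entanglement.

Our tests use two-valued observables. For $z\in\mathbb{C}$, define on each particle
\begin{equation}
\ket{v_z}=\sum_{j=0}^{d_\nu-1}\bar z^{\,j}\ket{j},\qquad
P_z=\frac{\ket{v_z}\bra{v_z}}{\braket{v_z|v_z}}.\nonumber
\end{equation}
A vector $\ket\phi$ is then identified with the polynomial $\braket{v_z|\phi}=\sum_j\phi_jz^j$. The \emph{test at $z$} is (\ref{test}) with $A_\nu=P_z$ for every $\nu$. Our main statement is the following.

\head{Theorem 2}
A state vector is separable if and only if it passes the tests at the $4L-1$ points
\begin{equation}
z=1,2,\dots,2L+1\qquad\text{and}\qquad z=t\pm i,\quad t=1,\dots,L-1.\nonumber
\end{equation}
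In particular, $4(m+n)-9$ tests suffice for two particles of dimensions $m$ and $n$, and $4K-1$ tests suffice for $K$ qubits.

\head{Proof}
Suppose that $\ket\psi$ passes these tests. The function
\begin{equation}
f(z)=\big(\bra{v_z}\otimes\cdots\otimes\bra{v_z}\big)\ket{\psi}\nonumber
\end{equation}
is a polynomial of degree at most $L$. Write $\rho_\nu=\sum_l\ket{\phi_{\nu l}}\bra{\phi_{\nu l}}$ with nonzero orthogonal vectors $\ket{\phi_{\nu l}}$, and let $g_\nu(z)$ be the vector with components $g_{\nu l}(z)=\braket{v_z|\phi_{\nu l}}$. These components are linearly independent polynomials of degree at most $d_\nu-1$, and their number is the rank of $\rho_\nu$. After the normalizations are cancelled, the test at $z$ reads
\begin{equation}
|f(z)|^2=\prod_\nu\|g_\nu(z)\|^2.
\label{atz}
\end{equation}

We first use the real points. Put $G_\nu(z)=\sum_l g_{\nu l}(z)\overline{g_{\nu l}(\bar z)}$. Both sides of
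\begin{equation}
f(z)\overline{f(\bar z)}=\prod_\nu G_\nu(z)
\label{mirror}
\end{equation}
are polynomials in $z$ of degree at most $2L$. By (\ref{atz}) they agree at $2L+1$ real points, so (\ref{mirror}) holds for all complex $z$.

Next, let $z=t+i$ with $t\in\{1,\dots,L-1\}$. We take the modulus of (\ref{mirror}) and use (\ref{atz}) at $z$ and at $\bar z$ to obtain
\begin{equation}
\prod_\nu|G_\nu(z)|=\prod_\nu\|g_\nu(z)\|\,\|g_\nu(\bar z)\|.\nonumber
\end{equation}
By the Cauchy--Schwarz inequality, each factor on the left is at most the corresponding factor on the right. If the right side is nonzero, equality must hold in every factor. Hence each $t$ is of one of two types.
\begin{itemize}
\item[(a)] For some $\nu$, $g_\nu(t+i)=0$ or $g_\nu(t-i)=0$.
\item[(b)] For every $\nu$, $g_\nu(t+i)$ and $g_\nu(t-i)$ are nonzero and proportional.
\end{itemize}

We now count the values of each type. Let $c_\nu$ be the greatest common divisor of the components of $g_\nu$, and put $\delta_\nu=d_\nu-1-\deg c_\nu\ge0$. A value of type (a) is the real part of a root of some $c_\nu$. The number of such values is thus at most
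\begin{equation}
\sum_\nu\deg c_\nu=L-\sum_\nu\delta_\nu.
\label{typea}
\end{equation}

Assume that $\ket\psi$ is entangled. A particle with a pure reduced state factors out of $\ket\psi$, so at least two of the $\rho_\nu$ have rank two or more. Relabel the particles so that $\rho_1$ and $\rho_2$ do, and so that $\delta_1\le\delta_2$. The polynomials $g_{1l}/c_1$ span a space of dimension at least two. This space contains monic polynomials $p$ and $q$ of degrees $a<b\le\delta_1$. Every value of type (b) is a root of
\begin{equation}
W(t)=p(t+i)\,q(t-i)-q(t+i)\,p(t-i).\nonumber
\end{equation}
The coefficient of $t^{a+b}$ in $W$ is zero, and that of $t^{a+b-1}$ is $2i(a-b)\neq0$. The number of values of type (b) is therefore at most
\begin{equation}
a+b-1\le2\delta_1-2\le\sum_\nu\delta_\nu-2.
\label{typeb}
\end{equation}
Together, (\ref{typea}) and (\ref{typeb}) allow at most $L-2$ values of $t$. There are $L-1$ of them, which is a contradiction. \hfill Q.E.D.
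\medskip

This list is shorter than any complete classical list for two particles of dimension $d\ge9$, and for $K\ge5$ qubits. We note that the saving does not come from considering a smaller family of objects. Every distribution $P$ gives a state vector $\sum_x\sqrt{P(x)}\ket{x}$, which is separable exactly when $P$ is a product distribution.

From here on we consider two particles $A$ and $B$, of dimensions $m$ and $n$. We write $\Cov[A_k,B_k]$ for the difference of the two sides of (\ref{test}) in the $k$th test, and $N(m,n)$ for the length of the shortest complete list. Let $\alpha(s)$ be the number of ones in the binary expansion of $s$, and set
\begin{equation}
\mu(2)=3,\qquad\mu(m)=4(m-1)-2\alpha(m-1)\quad(m\ge3).\nonumber
\end{equation}
In the counter-example of \cite{ohira1}, one pair of observables is fitted to a given Bell state. We now show that a Bell state can be fitted to any list that is too short.

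\head{Theorem 3}
Let $2\le m\le n$. For any list of fewer than $\mu(m)$ tests, there are orthonormal pairs $\ket a,\ket{a'}$ and $\ket b,\ket{b'}$ such that
\begin{equation}
\ket\phi=\frac{1}{\sqrt2}\big(\ket a\otimes\ket b+\ket{a'}\otimes\ket{b'}\big)
\label{bell}
\end{equation}
passes all of them. Hence $N(m,n)\ge\mu(m)$, and
\begin{equation}
4d-4-2\log_2d\;\le\;N(d,d)\;\le\;8d-9.
\label{main}
\end{equation}

\head{Proof}
We use two published results. By Hirsch's theorem \cite{hirsch}, a smooth manifold $M$ immerses in $\mathbb{R}^N$ if $N>\dim M$ and there is a continuous map $TM\to\mathbb{R}^N$ that is linear and injective on each tangent space. By \cite{ss,mayer}, the projective space $\mathbb{C}P^s$ does not immerse in $\mathbb{R}^{4s-2\alpha(s)-1}$.

We claim that for any complex $m\times m$ matrices $C_1,\dots,C_N$ with $N<\mu(m)$, there is an orthonormal pair $\ket u,\ket w$ with
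\begin{equation}
\re\bra uC_k\ket w=0\qquad(k=1,\dots,N).
\label{claim}
\end{equation}
By adding zero matrices, we may assume $N=\mu(m)-1$. The tangent space of $\mathbb{C}P^{m-1}$ at the line through $\ket u$ is naturally the space of operators $T=\ket w\bra u$ with $\braket{u|w}=0$. If the claim fails, the real-linear map $T\mapsto(\re\tr C_kT)_k\in\mathbb{R}^N$ is injective on every tangent space. For $m=2$ this trivializes the tangent bundle of the two-sphere, which is impossible. For $m\ge3$ we have $N>2(m-1)$, and the two quoted results contradict each other. This proves the claim.

In the state (\ref{bell}), a direct expansion gives
\begin{align}
\Cov[A_k,B_k]={}&\tfrac14\big(\bra aA_k\ket a-\bra{a'}A_k\ket{a'}\big)\big(\bra bB_k\ket b-\bra{b'}B_k\ket{b'}\big)\nonumber\\
&+\re\big(\bra aA_k\ket{a'}\bra bB_k\ket{b'}\big).
\label{cov}
\end{align}
Apply (\ref{claim}) with $C_k=A_k$, and put $\ket a=(\ket u+\ket w)/\sqrt2$ and $\ket{a'}=(\ket u-\ket w)/\sqrt2$. The first bracket in (\ref{cov}) then equals $2\re\bra uA_k\ket w=0$. Apply (\ref{claim}) again, on an $m$-dimensional subspace of $\mathbb{C}^n$, with $C_k$ the compression of $\bra aA_k\ket{a'}B_k$ to that subspace. This gives $\ket b,\ket{b'}$ for which the last term of (\ref{cov}) also vanishes.

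Finally, (\ref{main}) follows from $\alpha(d-1)\le\log_2d$ and Theorem 2. \hfill Q.E.D.
\medskip

The two sides of (\ref{main}) differ by a factor of about two. There is no such gap when particle $B$ is always measured with one projector whose outcome is known to occur.

\head{Theorem 4}
Let $Q=\ket b\bra b$ be a fixed rank-one projector on $B$. There is a list of at most $4m-4$ observables $A_k$ such that every state vector with
\begin{equation}
\tr(\rho_BQ)>0\qquad\text{and}\qquad\Cov[A_k,Q]=0\ \text{ for all }k\nonumber
\end{equation}
is separable. For $m=2$, three observables suffice. No list of fewer than $\mu(m)=4m-O(\log m)$ observables has this property.

\head{Proof}
Let $J=\mathrm{diag}(0,1,\dots,m-1)$. For $|s|\le m-1$, let $T_s$ have ones in the entries $(j,k)$ with $j-k=s$, and zeros elsewhere. Let $\mathcal S$ be the complex span of all $T_s$, all $T_sJ$, and $J^2$. It contains the identity $T_0$, and it is closed under adjoints because $JT_s=T_sJ+sT_s$. For $s=\pm(m-1)$ the matrix $T_sJ$ is a multiple of $T_s$, so
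\begin{equation}
\dim\mathcal S\le(2m-1)+(2m-3)+1=4m-3.\nonumber
\end{equation}
Thus $\mathcal S$ is spanned by the identity and at most $4m-4$ observables $A_k$. For $m=2$ the three Pauli matrices will do.

Let $\ket u$ be the normalization of $(\mathbf 1\otimes\bra b)\ket\psi$. Since
\begin{equation}
\Cov[A_k,Q]=\tr(\rho_BQ)\big(\bra uA_k\ket u-\tr\rho_AA_k\big),\nonumber
\end{equation}
the hypotheses give $\tr\rho_AC=\bra uC\ket u$ for all $C\in\mathcal S$. Write $\rho_A=\sum_l\ket{\phi_l}\bra{\phi_l}$. For $z=e^{i\theta}$, put $f(\theta)=\braket{v_z|u}$ and $g_l(\theta)=\braket{v_z|\phi_l}$. Then $f'(\theta)=i\bra{v_z}J\ket u$, and likewise for $g_l$. The matrices $\ket{v_z}\bra{v_z}$, $\ket{v_z}\bra{v_z}J$ and $J^2$ lie in $\mathcal S$, and they give respectively
\begin{equation}
\|g\|^2=|f|^2,\qquad\sum_l\bar g_lg_l'=\bar ff',\qquad\int_0^{2\pi}\|g'\|^2d\theta=\int_0^{2\pi}|f'|^2d\theta.\nonumber
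\end{equation}
Away from the finitely many zeros of $f$, the first two identities yield
\begin{equation}
\|g'\|^2-|f'|^2=\Big\|g'-\frac{f'}{f}\,g\Big\|^2\ge0.
\label{weiz}
\end{equation}
The third identity forces equality in (\ref{weiz}). Hence $g/f$ is constant on an arc, and every $\ket{\phi_l}$ is a multiple of $\ket u$. So $\rho_A=\ket u\bra u$, and $\ket\psi$ is separable.

For the lower bound, choose $\ket a,\ket{a'}$ as in the proof of Theorem 3, and any unit vector $\ket{b'}$ orthogonal to $\ket b$. The state (\ref{bell}) has $\tr(\rho_BQ)=1/2$, and both terms of (\ref{cov}) vanish. \hfill Q.E.D.
\medskip

Inequality (\ref{weiz}) is a form of the von Weizs\"acker bound on kinetic energy \cite{weiz}, with the current term included. We note in passing that the proof gives $4m-4$ observables that determine every pure state of $\mathbb{C}^m$ among all density matrices. For $m\ge4$ this improves the bound $5m-7$ of \cite{chen}, and by \cite{hmw} it is optimal up to $O(\log m)$.

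Theorem 4 also settles the two-qubit question. If $n=2$ and $\tr(\rho_BQ)=0$, then $\rho_B$ is pure and the state is separable anyway. So a state vector of two qubits is separable exactly when
\begin{equation}
\Cov[\sigma_x,\sigma_z]=\Cov[\sigma_y,\sigma_z]=\Cov[\sigma_z,\sigma_z]=0.\nonumber
\end{equation}
By Theorem 3 no two tests suffice, and hence $N(2,2)=3$.

We finally ask whether linear growth depends on exact purity. For a density matrix $\rho$, the analogue of independence is $\rho=\rho_A\otimes\rho_B$. With no restriction on $\rho$, the proof of Theorem 1, applied to bases of Hermitian matrices, shows that exactly $(m^2-1)(n^2-1)$ tests are needed. Let $N_r(m,n)$ be the least number of tests that entail $\rho=\rho_A\otimes\rho_B$ for all $\rho$ of rank at most $r$.

\head{Theorem 5}
Let $2\le m\le n$, $2\le r\le n$ and $\kappa=\lfloor r/2\rfloor$. Then
\begin{equation}
2\kappa n-\kappa^2-1\;\le\;N_r(m,n)\;\le\;(6r+2)(m+n)+2r^3.\nonumber
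\end{equation}
In particular, $N_r(m,n)=\Theta(rn)$ uniformly for $2\le r\le\sqrt n$.

\head{Proof}
The Hermitian $n\times n$ matrices whose lower right block of size $n-\kappa$ vanishes form a real space of dimension $2\kappa n-\kappa^2$. Given fewer than $2\kappa n-\kappa^2-1$ tests, this space contains a traceless $H\ne0$ with $\tr HB_k=0$ for all $k$. Because of its zero block, $H$ has at most $\kappa$ positive and at most $\kappa$ negative eigenvalues. It is thus a multiple of $\beta-\beta'$, where $\beta\neq\beta'$ are density matrices of rank at most $\kappa$. The state $\frac12(\ket0\bra0\otimes\beta+\ket1\bra1\otimes\beta')$ has rank at most $r$, is not a product, and passes every test. This proves the lower bound.

For the upper bound, we first use the tests at
\begin{equation}
z=te^{il},\qquad t=1,\dots,2L+1,\quad l=0,\dots,2r,\nonumber
\end{equation}
where $L=m+n-2$. Define $V:\mathbb{C}^m\otimes\mathbb{C}^n\to\mathbb{C}^{L+1}$ by $V(\ket j\otimes\ket k)=\ket{j+k}$, and put
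\begin{equation}
X=V(\rho_A\otimes\rho_B)V^\dagger-V\rho V^\dagger.\nonumber
\end{equation}
This Hermitian matrix has at most $r$ negative eigenvalues. The test at $z$ says that $\sum_{j,k}X_{jk}z^j\bar z^k=0$. For fixed $l$ the left side is a polynomial in $t$ of degree at most $2L$. A state passing the tests therefore satisfies
\begin{equation}
\sum_{j+k=s}X_{jk}\,e^{il(j-k)}=0\qquad(l=0,\dots,2r)\nonumber
\end{equation}
for every $s$. Along an anti-diagonal $j+k=s$, the numbers $e^{i(j-k)}$ are distinct. By the Vandermonde determinant, each anti-diagonal of $X$ is either zero or has at least $2r+2$ nonzero entries.

Suppose $X\ne0$, and take the least $s$ with a nonzero anti-diagonal. Since $X$ is Hermitian, there are indices $j_1<\dots<j_{r+1}<s/2$ with $X_{j_a,s-j_a}\ne0$. The principal submatrix on the indices $j_a$ and $s-j_a$ has the form
\begin{equation}
\begin{bmatrix}0&Y\\Y^\dagger&Z\end{bmatrix},\qquad Y_{ab}=X_{j_a,s-j_b},\nonumber
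\end{equation}
where $Y$ is triangular with nonzero diagonal. This submatrix is invertible and has a zero diagonal block of half its size, so it has $r+1$ negative eigenvalues. That is impossible, and hence $X=0$.

It follows that $V(\rho_A\otimes\rho_B)V^\dagger$ has rank at most $r$. Its range is spanned by the products of a polynomial from the range of $\rho_A$ and one from the range of $\rho_B$. Multiplication by a nonzero polynomial is injective, so $\rho_A$ and $\rho_B$ both have rank at most $r$.

Let $\Sigma$ be the set of non-product states of rank at most $r$ that pass the tests so far. It is semialgebraic. Each element can be written as $(U\otimes U')MM^\dagger(U\otimes U')^\dagger$, with complex matrices $U$, $U'$, $M$ of sizes $m\times r$, $n\times r$, $r^2\times r$. Hence
\begin{equation}
\dim\Sigma\le D=2r(m+n)+2r^3.\nonumber
\end{equation}
Let $\Lambda$ be the real vector space of lists of $D+1$ further tests. For each $\rho\in\Sigma$ the covariance is a nonzero bilinear form in the two observables, so the lists passed by $\rho$ have codimension at least $D+1$ in $\Lambda$. The semialgebraic set of pairs consisting of a state in $\Sigma$ and a list that it passes thus has dimension less than $\dim\Lambda$. Its projection misses some list, and no element of $\Sigma$ passes that list. In total we have used
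\begin{equation}
(2r+1)(2L+1)+D+1\le(6r+2)(m+n)+2r^3\nonumber
\end{equation}
tests. \hfill Q.E.D.

\section{Conclusion}

We have counted the no-correlation conditions needed to entail independence or separability. The numbers for distributions and for state vectors compare as follows.
\begin{center}
\begin{tabular}{lcc}
\hline
System & Distributions & State vectors\\
\hline
$2\times2$ & $1$ & $3$\\
$d\times d$ & $(d-1)^2$ & between $4d-4-2\log_2d$ and $8d-9$\\
$K$ two-state systems & $2^K-K-1$ & at most $4K-1$\\
\hline
\end{tabular}
\end{center}
The quantum case needs more conditions in the smallest system. It needs quadratically fewer as the dimension grows, and exponentially fewer as the number of particles grows. For two particles, linear growth persists for mixed states of any fixed rank.

We have not determined the leading constant of $N(d,d)$. For state vectors, we also have no matching lower bound when $n$ is much larger than $m$, or when $K$ grows. As in \cite{ohira1}, all statements concern exact expectation values, and we make no claim about the number of experimental runs needed to estimate them.

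\end{document}
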